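\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[Separating weighted notions of frequent hypercyclicity]{Optimal separation of the notions between $\mathcal U$-frequent hypercyclicity and frequent hypercyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A16}

\begin{document}

\begin{abstract}
Menet constructed an operator on $\ell_1$ which is $\mathcal U$-frequently hypercyclic for every decreasing weight without being frequently hypercyclic, and asked for such an operator on $\ell_p$, $1<p<\infty$. We solve this problem and determine all the implications between the notions involved. Let $\dd_0$ be the lower or upper density of a non-increasing weight. On $\ell_p$ ($1\le p<\infty$), on $c_0$, and on every separable Banach space having a complemented subspace with a subsymmetric basis, we construct a chaotic operator which is hypercyclic with respect to a density $\dd$ of this kind if and only if some set of integers $I$ satisfies $\dd(I)>0=\dd_0(I)$. In particular, a single Hilbert space operator can fail to be frequently hypercyclic while having each of these properties that does not trivially imply frequent hypercyclicity.
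\end{abstract}
\maketitle

In this paper, a \emph{weight} is a non-increasing sequence $a=(a_t)_{t\ge0}$ of positive numbers with infinite sum, and $\mathcal A$ is the set of weights tending to $0$. For $I\subset\N=\{0,1,\dots\}$ and $N\ge1$, we put $A_N(I)=\sum_{t\in I\cap[0,N)}a_t$ and $A_N=A_N(\N)$. For a weight $b$ we write $B_N(I)$ and $B_N$. The lower and upper densities of $a$ are
\[
\underline d_a(I)=\liminf_{N\to\infty}\frac{A_N(I)}{A_N}\quad\text{and}\quad
\overline d_a(I)=\limsup_{N\to\infty}\frac{A_N(I)}{A_N}.
\]
Let $\mathcal D$ be the set of all these lower and upper densities. The constant weight gives the usual densities $\underline d$ and $\overline d$, and every element of $\mathcal D$ lies between these two~\cite{EM1}.

Let $T$ be a bounded operator on a separable real or complex Banach space $X$. A vector $x$ is hypercyclic if $N(x,V)=\{t\ge0:T^tx\in V\}$ is non-empty for every non-empty open set $V$, and $T$ is chaotic if it has a hypercyclic vector and a dense set of periodic vectors (see \cite{BM,GP}). Each density gives a way of asking that the sets $N(x,V)$ be large.

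\begin{definition}
Let $\dd\in\mathcal D$. A vector $x$ is \emph{$\dd$-hypercyclic} for $T$ if $\dd(N(x,V))>0$ for every non-empty open set $V$, and $T$ is \emph{$\dd$-hypercyclic} if it has such a vector. As in \cite{Bridge}, we then say that $T$ is $FHC_a$ when $\dd=\underline d_a$ and that $T$ is $UFHC_a$ when $\dd=\overline d_a$.
\end{definition}

The two extreme cases are the frequent hypercyclicity (FHC, $\dd=\underline d$) of Bayart and Grivaux~\cite{BG} and the $\mathcal U$-frequent hypercyclicity (UFHC, $\dd=\overline d$) of Shkarin~\cite{Sh}. Bayart and Ruzsa~\cite{BR} proved that they agree for weighted shifts on $\ell_p$ but not for weighted shifts on $c_0$. Grivaux, Matheron and Menet~\cite{GMM} separated them on $\ell_p$. Ernst and Mouze~\cite[Theorem 4.5]{EM2} found a weighted shift on $c_0$ which is $FHC_a$ for the logarithmic weight $a_t=1/(t+1)$ but is not FHC. Notions weaker than UFHC are studied in \cite{CG,EEM}.

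The closest result to ours is the main theorem of Menet~\cite{Bridge}: some operator on $\ell_1$ is $UFHC_a$ for all $a\in\mathcal A$ and is not FHC. The boundedness of that operator depends on the $\ell_1$-norm. Three questions arise, each more demanding than the previous one.
\begin{enumerate}
\item Is there such an operator on $\ell_p$ for $1<p<\infty$? This is \cite[Problem 1]{Bridge}.
\item For which weights $a$ can this operator be $FHC_a$ as well?
\item If an operator has to fail one given notion, $FHC_b$ or $UFHC_b$, which of the other notions can it satisfy simultaneously?
\end{enumerate}

There is one evident restriction. Write $\dd\ll\dd_0$ if $\dd_0(I)=0$ implies $\dd(I)=0$ for every $I\subset\N$. In that case every $\dd$-hypercyclic vector is $\dd_0$-hypercyclic. We prove that there is no other restriction. Assume that $X$ has a complemented subspace with a subsymmetric basis, that is, an infinite unconditional basis equivalent to all its subsequences. This covers $\ell_p$ and $L_p[0,1]$ for $1\le p<\infty$, as well as $c_0$ and $C[0,1]$. Our main result, Theorem~\ref{main}, gives for each $\dd_0\in\mathcal D$ a chaotic operator $T$ on $X$ such that, for all $\dd\in\mathcal D$,
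\[
T\text{ is $\dd$-hypercyclic}\quad\Longleftrightarrow\quad \dd\not\ll\dd_0 .
\]
For $\dd_0=\underline d$, this operator is not FHC, it is $UFHC_a$ for every weight $a$, and it is $FHC_a$ whenever $\liminf_N Na_N/A_N=0$. For all other weights, $FHC_a$ and FHC are the same property. This answers the three questions.

Section~\ref{Sec1} contains the facts on densities that we need, and Section~\ref{Sec2} contains the construction. Some assumption on $X$ is necessary, since there are separable infinite-dimensional Banach spaces without UFHC operators~\cite{Sh}. We leave open whether this is the only obstacle.

\begin{problem}
Does Theorem~\ref{main} hold on every Banach space which supports a $\mathcal U$-frequently hypercyclic operator?
\end{problem}

\section{Sets separating two weighted densities}\label{Sec1}

We write $\#_N(I)=|I\cap[0,N)|$. Every weight satisfies $Na_N\le A_N$ and $A_{2N}\le2A_N$. We begin with a standard summation by parts, a variant of the comparison of densities in \cite{EM1}.

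\begin{lemma}\label{abel}
Let $I,I'\subset\N$ and $c,\eta,K\ge0$. If $c\,\#_N(I)\le\#_N(I')+\eta N+K$ for all $N$, then $cA_N(I)\le A_N(I')+\eta A_N+Ka_0$ for every weight $a$ and all $N$. Consequently, if $c\,\#_N(I)\le\#_N(I')+\eta N+o(N)$, then $c\,\dd(I)\le\dd(I')+\eta$ for every $\dd\in\mathcal D$.
\end{lemma}
\begin{proof}
Put $\gamma_n=a_{n-1}-a_n$ for $1\le n<N$ and $\gamma_N=a_{N-1}$. These numbers are non-negative, their sum is $a_0$, and $A_N(E)=\sum_{n=1}^N\gamma_n\#_n(E)$ for every $E\subset\N$. This gives the first assertion. For the second, apply the first with any $\eta'>\eta$.
\end{proof}

In particular, each $\dd\in\mathcal D$ is translation invariant and satisfies $\underline d\le\dd\le\overline d$. We can also identify the densities $\dd$ such that $\dd\ll\underline d$.

\begin{prop}\label{trivial}
Let $a$ and $b$ be weights. Then
\begin{enumerate}
\item $\overline d_a\not\ll\underline d_b$;
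\item $\underline d_a\ll\underline d$ if and only if $\liminf_N Na_N/A_N>0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $(N_k)$ increases fast enough, then $I=\bigcup_k[N_{2k},N_{2k+1})$ satisfies $\overline d_a(I)=1$ and $\underline d_b(I)=0$.

(2) Suppose that $Na_N\ge cA_N$ for some $c>0$ and all $N\ge 1$. Then $A_{2N}-A_N\ge Na_{2N}\ge cA_N/2$. If $\underline d_a(I)>2\eta>0$, there is thus an integer $K$ such that $A_N\le\eta A_{KN}$ for all $N$. For large $N$ we get
\[
a_N\,\#_{KN}(I)\ge A_{KN}(I)-A_N\ge\eta A_{KN}\ge\eta Na_N,
\]
so $\underline d(I)\ge\eta/K$.

If the lower limit is $0$, choose an increasing sequence $(N_k)$ with $kN_ka_{N_k}\le2^{-k}A_{N_k}$, and let $E=\bigcup_k[N_k,kN_k)$. Then
\[
\frac{A_N(E)}{A_N}\le\sum_{k:N_k<N}2^{-k}\frac{A_{N_k}}{A_N}\longrightarrow0.
\]
Hence $I=\N\setminus E$ satisfies $\underline d_a(I)=1$ and $\underline d(I)=0$.
\end{proof}

Our operator has to take into account all the sets $I$ with $\dd_0(I)=0$ at once. We therefore code them by the branches of a countable tree. For $m\ge1$, divide $\Delta_m=[2^m,2^{m+1})$ into $2^{\lfloor\log_2m\rfloor}$ intervals of equal length, called \emph{cells}. There are at most $m$ cells in $\Delta_m$, and the largest length of a cell meeting $[0,N)$ is $o(N)$.

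\begin{definition}
A \emph{letter} is a triple $(m,C,\lambda)$, where the \emph{rank} $m$ and the \emph{label} $\lambda$ are positive integers and $C$ is a non-empty union of cells of $\Delta_m$. A \emph{word} is a non-empty finite or infinite sequence of letters $(m_q,C_q,\lambda_q)$, $q=1,2,\dots$, with $m_{q+1}\ge m_q+3$.
\end{definition}

\begin{prop}\label{word}
Let $\dd,\dd_0\in\mathcal D$ with $\dd\not\ll\dd_0$. There exist $c>0$ and an infinite word $(m_q,C_q,\lambda_q)_q$ such that $|C_q|\ge c2^{m_q}$ for all $q$,
\[
\dd_0\Big(\bigcup_qC_q\Big)=0\quad\text{and}\quad
\dd\Big(\bigcup_{q:\lambda_q=i}C_q\Big)>0\quad\text{for every }i\ge1.
\]
\end{prop}
\begin{proof}
Take $I\subset[2,\infty)$ with $\dd(I)>0=\dd_0(I)$. We build a union of cells $I'$ from left to right, selecting the cell which starts at $u$ if and only if $\#_u(I')<\#_u(I)$. Along a selected cell, $\#_N(I)-\#_N(I')$ starts positive and decreases by at most the length of the cell. Along any other cell, it starts non-positive and increases by at most that length. This difference is therefore $o(N)$. By Lemma~\ref{abel}, we may assume that $I$ is a union of cells.

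Let $0<c<\dd(I)/2$, and remove from $I$ the sets $I\cap\Delta_m$ having fewer than $c2^m$ elements. At most $2cN$ points of $[0,N)$ are removed, so Lemma~\ref{abel} shows that we still have $\dd(I)>4\eta$ for some $\eta\in(0,1/4)$.

Let $a$ be a weight such that $\dd=\underline d_a$ or $\dd=\overline d_a$. Let $S$ be the set of powers of two $N$ for which $A_N(I)\ge2\eta A_N$. Since $A_{2N}\le2A_N$ for all $N$, the set $S$ is infinite. If $\dd=\underline d_a$, it contains all large powers of two. Take $N_1\in S$, and let $N_{j+1}$ be the least element of $S$ with $\eta A_{N_{j+1}}\ge A_{N_j}$. Then $N_{j+1}\ge8N_j$ and
\[
A_{N_{j+1}}(I)-A_{N_j}(I)\ge\eta A_{N_{j+1}}.
\]
If $\dd=\underline d_a$, minimality also gives $A_{N_{j+1}}\le(2/\eta)A_{N_j}$ for large $j$.

For each even $j$, sort the non-empty sets $I\cap\Delta_m$ contained in $[N_j,N_{j+1})$ according to the class of $m$ modulo $3$. Keep one class whose total $a$-weight is at least $\eta A_{N_{j+1}}/3$. Give its members the label $i$, where $2^i$ is the largest power of two dividing $j$. The sets that we keep form an infinite word.

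Let $I_i$ be the union of those with label $i$. We have $A_{N_{j+1}}(I_i)\ge\eta A_{N_{j+1}}/3$ for all $j\equiv2^i\pmod{2^{i+1}}$. Thus $\overline d_a(I_i)\ge\eta/3$, and if $\dd=\underline d_a$ then $\underline d_a(I_i)\ge(\eta/3)(\eta/2)^{2^{i+1}}$.
\end{proof}

Finally, we need a sequence of independent sets made of long intervals. For $k\ge1$, let
\[
W_k=\bigcup_{m\ge1}\big\{t\in\Delta_m:\ \lfloor2^{-\lfloor m/2\rfloor-k}\,t\rfloor\text{ is even}\big\}.
\]
If $m\ge100k$, the length of the cells of $\Delta_m$ is a multiple of $2^{\lfloor m/2\rfloor+k+1}$. In that case $W_k$ fills exactly half of each of these cells, with intervals of length at least $2^{m/2}$.

\begin{lemma}\label{digits}
Let $R\subset\N$. If, for infinitely many $k$, there exists $r\ge0$ such that $(R+r)\setminus W_k$ is finite, then $\overline d(R)=0$.
\end{lemma}
\begin{proof}
The set $W_k\cap[0,N)$ is a union of $O(\sqrt N)$ intervals. Hence $\overline d(R\setminus W_k)=0$ for each $k$ as in the statement. Take $n$ such integers $k$. For large $m$, membership in the corresponding sets $W_k$ prescribes $n$ distinct binary digits of $t\in\Delta_m$, and so it holds for exactly $2^{m-n}$ elements of $\Delta_m$. Thus $\overline d(R)\le2^{1-n}$ for every $n$.
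\end{proof}

\section{Operators separating the weighted notions}\label{Sec2}

We fix $\dd_0\in\mathcal D$ and a weight $b$ such that $\dd_0=\underline d_b$ (the \emph{lower case}) or $\dd_0=\overline d_b$ (the \emph{upper case}). For $E\subset\N$ we put
\[
\|E\|_b=\sup_{N\ge1}B_N(E)/B_N .
\]

Our operator will be a weighted forward shift plus a nuclear operator which sends each block of coordinates into earlier blocks. This design comes from the operators of C-type of \cite{Chaos,GMM,Bridge}, and so does the idea of bounding orbits from below by following a chain of blocks with non-negligible coordinates. No result on those operators will be used. We work with two kinds of blocks. Finite blocks provide a dense sequence of periodic vectors $v_i$. Infinite blocks, indexed by words, allow an orbit to follow that of $v_{\lambda_q}$ during a part of $C_q$, but force it to be large at the other times. We only allow words whose sets are small for $\dd_0$.

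To a word $(m_q,C_q,\lambda_q)_q$ we associate
\begin{gather*}
k_q=\max\{\lambda_1,\dots,\lambda_q\},\qquad G_q=C_q\cap W_{k_q},\qquad G_{\ge q}=\bigcup_{j\ge q}G_j,\\
s_q=\max\{2^{m_{q-1}+2},2^{\lceil m_q/2\rceil}\},\qquad L_q=[s_q,2^{m_q+2}),
\end{gather*}
where $s_1=2^{\lceil m_1/2\rceil}$. The intervals $L_q$ are pairwise disjoint, $G_q\subset L_q$, and $s_q\le2^{m_q-1}$ when $m_q\ge2$. The next definition depends on an increasing sequence of integers $n_i\ge100i$, which will be chosen together with the operator.

\begin{definition}
A word is \emph{admissible} if, for each of its indices $q$, we have $m_q\ge n_{k_q}$ and
\begin{itemize}
\item[(L)] in the lower case, $B_N(G_{\ge1})\le2^{-k_q}B_N$ for some $N\in[k_q,2^{m_q}]$;
\item[(U)] in the upper case, $\|G_{\ge q}-r\|_b\le2^{-k_q}$ for every $0\le r<s_q$.
\end{itemize}
\end{definition}

A word is admissible if and only if all its finite initial segments are admissible. For a finite word $\sigma$, we denote by $m(\sigma)$, $\lambda(\sigma)$, $s_\sigma$, $G_\sigma$ and $L_\sigma$ the data attached to its last index, and we call the first two the rank and the label of $\sigma$. We write $\sigma^-$ for $\sigma$ with its last letter removed.

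A \emph{site} is a pair $(\sigma,r)$ where $\sigma$ is a finite admissible word and $0\le r<2^{m(\sigma)+2}$. Its rank and label are those of $\sigma$. In an admissible word, each letter has rank at least $100$ and label smaller than its rank. The number of sites of rank $m$ is therefore at most $2^{m+2}\prod_{j\le m}(1+j2^j)\le2^{2m^2}$. We set $\eps_m=2^{-m^3}$, so that
\begin{equation}\label{tail}
\sum_{j>m}2^{2j^2}\eps_j\le\eps_m/2\qquad(m\ge3).
\end{equation}
For a finite admissible word $\sigma$ of rank $m$ and for $r\ge0$, let
\[
h_\sigma(r)=\min\{h\ge0:\ r+h\ge s_\sigma-1,\ r+h\notin G_\sigma\},\qquad
w_{\sigma,r}=\eps_m^{-2}\,2^{-h_\sigma(r)}.
\]
Then $w_{\sigma,r+1}\le2w_{\sigma,r}$. Moreover $w_{\sigma,r}=\eps_m^{-2}$ whenever $r\ge s_\sigma-1$ and $r\notin G_\sigma$, and in particular for $r=s_\sigma-1$ and $r=2^{m+2}-1$.

Now let $X=Y\oplus Z$ be separable, where $Z$ has a subsymmetric basis $(z_n)_{n\ge1}$ and $Y$ may be $\{0\}$. We extend the coordinate functionals by $0$ on $Y$. After normalizing the basis and passing to an equivalent norm, the basis vectors and these functionals have norm $1$. For every bounded sequence $(\omega_n)$, the map $z_n\mapsto\omega_nz_{2n}$ defines a bounded operator on $Z$. The positive integers split into infinitely many chains $\{n,2n,4n,\dots\}$ with $n$ odd. We can thus rename the basis as
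\[
(e_{\gamma,r}),\qquad \gamma\text{ a positive integer or a finite word},\quad r\ge0,
\]
in such a way that every shift $e_{\gamma,r}\mapsto\omega_{\gamma,r}e_{\gamma,r+1}$ with bounded coefficients is bounded. For $i\ge1$ and for finite admissible words $\sigma$, put
\[
f_{i,r}=2^{r-i}e_{i,r}\quad\text{and}\quad g_{\sigma,r}=w_{\sigma,r}e_{\sigma,r},
\]
with the convention that $g_{\sigma^-,r}=0$ if $\sigma$ has only one letter.

Let $X_i$ be the algebraic span of $Y$, of the vectors $e_{j,r}$ with $j<i$, and of the vectors $e_{\sigma,r}$ with $m(\sigma)<i$. These spaces increase and their union is dense. We choose $u_i\in X_i$ such that each non-empty open set contains $u_i$ for infinitely many $i$.

We define $T$ by induction, starting with $T=0$ on $X_1=Y$ and $M_0=n_0=0$. Suppose that $T:X_i\to X_i$ is defined and has bounded orbits, and let $U_i=1+2\sup_t\|T^tu_i\|$. Choose successively $\theta_i\in(0,1)$ and integers $\mu_i$, $M_i$, $\pi_i$ such that
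\begin{gather}
U_i\sum_{r\ge0}\min\{\theta_i,2^{i-r}\}\le2^{-i},\label{theta}\\
2^{\mu_i-i}\theta_i\ge3\quad\text{and}\quad\mu_i\ge\max\{2^{i+2},M_{i-1}\},\label{mu}\\
M_i\ge2^{i+1}\mu_i\quad\text{and}\quad B_{M_i}\ge2^iB_{\mu_i},\label{M}\\
\pi_i>\mu_i+M_i\quad\text{and}\quad U_i\sum_{r\ge\pi_i-M_i}2^{i-r}\le2^{-i}.\label{pi}
\end{gather}
We set
\[
Tf_{i,r}=\begin{cases}
f_{i,r+1}&\text{if }r<\pi_i-1,\\
f_{i,0}+u_i-T^{\pi_i}u_i&\text{if }r=\pi_i-1,\\
0&\text{if }r\ge\pi_i.
\end{cases}
\]
The vector $v_i=u_i+f_{i,0}$ satisfies $T^{\pi_i}v_i=v_i$ and $\|v_i-u_i\|=2^{-i}$. Let $[t]_i\in[0,\pi_i)$ denote the residue of $t$ modulo $\pi_i$. For $r<\pi_i$ we have $f_{i,r}=T^r(v_i-u_i)$, and hence
\begin{equation}\label{Tf}
T^tf_{i,r}=f_{i,[r+t]_i}+T^{[r+t]_i}u_i-T^{r+t}u_i .
\end{equation}
Let $K_i=\sup_t\|T^tv_i\|$, and choose $n_i>n_{i-1}$ such that
\begin{equation}\label{n}
n_i\ge\max\{100i,M_i\}\quad\text{and}\quad K_i\sum_{m\ge n_i}2^{2m^2}\eps_m\le2^{-i}.
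\end{equation}

An admissible word of rank $i$ can only contain labels smaller than $i$, so we already know which words $\sigma$ of rank $i$ are admissible. If $\sigma$ is not admissible, we set $Te_{\sigma,r}=0$. If it is, we put $\chi_\sigma(r,t)=\one_{L_\sigma}(r+t)-\one_{L_\sigma}(r)$ and
\[
Tg_{\sigma,r}=g_{\sigma,r+1}-\one_{\{r+1=s_\sigma\}}\,g_{\sigma^-,r+1}+\chi_\sigma(r,1)\,T^{r+1}v_{\lambda(\sigma)}.
\]
Since $Tg_{\sigma^-,r}=g_{\sigma^-,r+1}$ for $r\ge s_\sigma$, induction on $t$ gives
\begin{equation}\label{Tg}
T^tg_{\sigma,r}=g_{\sigma,r+t}-\one_{\{r<s_\sigma\le r+t\}}\,g_{\sigma^-,r+t}+\chi_\sigma(r,t)\,T^{r+t}v_{\lambda(\sigma)}.
\end{equation}
By \eqref{Tf} and \eqref{Tg}, $T$ maps $X_{i+1}$ into itself with bounded orbits. This completes the induction.

The map $T$ differs from a shift with coefficients in $[0,2]$, extended by $0$ on $Y$, only at the vectors $e_{i,\pi_i-1}$ and, for admissible $\sigma$ of rank $m$, at $e_{\sigma,s_\sigma-1}$ and $e_{\sigma,2^{m+2}-1}$. The sum of the norms of these differences is at most
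\[
\sum_i2^{i-\pi_i+1}U_i+\sum_i2K_i\sum_{m\ge n_i}2^{2m^2}\eps_m^2+\sum_m2^{2m^2}\eps_m^2\eps_{m-1}^{-2},
\]
which is finite by \eqref{pi} and \eqref{n}. Thus $T$ extends to a bounded operator on $X$, and $(v_i)$ is a dense sequence of periodic vectors.

We start with the positive properties of $T$.

\begin{theorem}\label{positive}
The operator $T$ is chaotic, and it is $\dd$-hypercyclic for every $\dd\in\mathcal D$ such that $\dd\not\ll\dd_0$.
\end{theorem}
\begin{proof}
Suppose that $\dd\not\ll\dd_0$. Let $c$ and $(m_q,C_q,\lambda_q)_q$ be given by Proposition~\ref{word}. Put $C=\bigcup_qC_q$ and $I_i=\bigcup_{q:\lambda_q=i}C_q$.

Fix $k\ge1$. We claim that for all large $q$, the admissibility conditions at the index $q$ hold with $k$ in place of $k_q$ and with the larger sets $C_j$ in place of the sets $G_j$. The condition $m_q\ge n_k$ is clear. In the lower case, (L) follows from $\underline d_b(C)=0$.

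In the upper case, let $H=2^{m_q-1}$, $0\le r<s_q\le H$ and $E=\bigcup_{j\ge q}C_j-r$. Then $E\subset[H,\infty)$, and for $N>H$,
\[
B_N(E)\le\sum_{t\in E\cap[0,N)}b_{t+r}+\sum_{t=H}^{N-1}(b_t-b_{t+r})\le B_{2N}(C)+s_qb_H.
\]
Hence
\[
\|E\|_b\le2\sup_{N\ge H}\frac{B_N(C)}{B_N}+\frac{s_qb_H}{B_H}.
\]
The first term tends to $0$ as $q\to\infty$, because $\overline d_b(C)=0$. If $s_q=2^{\lceil m_q/2\rceil}$, the second term is at most $s_q/H$. Otherwise $s_q=2^{m_{q-1}+2}\le4|C_{q-1}|/c$, and since $C_{q-1}\subset[0,H)$, the second term is at most $4B_H(C)/(cB_H)$. Both bounds tend to $0$, which proves the claim.

Let $q(k)$ be an index from which the claim holds. Delete the letters with $q<q(1)$, and replace $\lambda_q$ by $1$ whenever $q<q(\lambda_q)$. No $s_q$ increases, and the new values of $k_q$ satisfy $q\ge q(k_q)$. The new word is therefore admissible, and each $I_i$ has lost only finitely many points. We keep the same notation for this word and denote by $\sigma_q$ its initial segment of length $q$.

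For $t\le s_q/2$ we have $w_{\sigma_q,t}\le\eta_q:=4^{m_q^3}2^{1-s_q/2}$, and $\sum_q\eta_q<\infty$ since $s_q\ge2^{m_q/2}$. We can thus define
\[
x=\sum_{q\ge1}g_{\sigma_q,0}.
\]
Let $t\in G_q$. Then $t\ge s_j$ for $j\le q$, $t\le s_j/2$ for $j>q$, and $t\in L_j$ only for $j=q$. The terms given by \eqref{Tg} telescope, and we obtain
\[
T^tx=T^tv_{\lambda_q}+g_{\sigma_q,t}+\sum_{j>q}g_{\sigma_j,t}.
\]
If moreover $[t,t+3m_q^3]\subset G_q$ and $\pi_{\lambda_q}$ divides $t$, it follows that
\[
\|T^tx-v_{\lambda_q}\|\le\eps_{m_q}+\sum_{j>q}\eta_j.
\]

Let $V$ be a non-empty open set, and choose $i$ with $v_i\in V$. The set $G_q$ fills half of each cell of $C_q$ with intervals of length at least $2^{m_q/2}$. So, for all large $q$ with $\lambda_q=i$, the set $N(x,V)$ contains a proportion at least $1/(4\pi_i)$ of each cell of $C_q$. Therefore $\#_N(I_i)/(4\pi_i)\le\#_N(N(x,V))+o(N)$, and Lemma~\ref{abel} gives
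\[
\dd(N(x,V))\ge\dd(I_i)/(4\pi_i)>0.
\]

It remains to see that $T$ is hypercyclic even if no $\dd$ satisfies $\dd\not\ll\dd_0$. Take $m_q=4^q$, let $C_q$ be one cell of $\Delta_{m_q}$, and let $(\lambda_q)$ take each positive integer value infinitely often. Then $\overline d(\bigcup_qC_q)=0$. Also $s_q=2^{m_q/2}$ for all $q$, so the constant $c$ is not needed. The argument above yields a vector whose orbit meets every non-empty open set.
\end{proof}

To prove that $T$ is not $\dd_0$-hypercyclic, we have to control arbitrary orbits. Given $x\in X$ with $\|x\|\le1$, we put
\[
R=\{t\ge1:\|T^tx\|<1\},\qquad
\alpha_{i,r}=2^{i-r}e_{i,r}^*(x),\qquad
\xi_{\sigma,r}=e^*_{\sigma,r}(x)/w_{\sigma,r},
\]
where $\alpha_{i,r}$ is considered only for $r<\pi_i$. Thus $|\alpha_{i,r}|\le2^{i-r}$ and $|\xi_{\sigma,r}|\le1/w_{\sigma,r}$. We use the following terms, which all depend on $x$.
\begin{itemize}
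\item An integer $i$ is \emph{charged} if $|\alpha_{i,r}|>\theta_i$ for some $r$. A site $(\sigma,r)$ is \emph{charged} if $|\xi_{\sigma,r}|>\eps_{m(\sigma)}$.
\item Let $(\sigma,r)$ be a charged site. If there are charged sites $(\tau,r)$ with $\tau^-=\sigma$, we choose one for which $s_\tau$ is minimal and call it the \emph{successor} of $(\sigma,r)$.
\item An integer $j$ is \emph{active} at time $t$ if $\chi_\sigma(r,t)\ne0$ for some charged site $(\sigma,r)$ of label $j$.
\item A time $t\ge1$ is \emph{$i$-quiet} if no $j\ge i$ is active at time $t$ and if $t\le M_j$ for every charged $j>i$. It is then $i'$-quiet for all $i'\ge i$.
\end{itemize}

\begin{prop}\label{key}
Let $\|x\|\le1$.
\begin{enumerate}
\item An integer $j$ is not active at any time $t\le M_j$. Hence every $t\in[1,M_i]$ is $i$-quiet.
\item If $t$ is $i$-quiet and $r<\pi_i$, then
\[
\big|e^*_{i,[r+t]_i}(T^tx)-2^{[r+t]_i-i}\alpha_{i,r}\big|\le2.
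\]
If in addition $t\in R$ and $|\alpha_{i,r}|>\theta_i$, then $[r+t]_i<\mu_i$.
\item Let $(\sigma,r)$ be a charged site, and let $t\in R$ be $m(\sigma)$-quiet with $r+t\ge s_\sigma$. Then either $r+t\in G_\sigma$, or $(\sigma,r)$ has a successor $(\tau,r)$ and $s_\tau\le r+t$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\sigma$ be admissible, of rank $m$ and label $j$. If $\chi_\sigma(r,t)\ne0$, then $[r,r+t)$ contains $s_\sigma-1$ or $2^{m+2}-1$. So $(\sigma,r)$ is a site and $h_\sigma(r)<t$. If also $t\le M_j$, then $t\le n_j\le m$, and thus $|\xi_{\sigma,r}|\le2^m\eps_m^2\le\eps_m$. This proves (1).

Now let $t$ be $i$-quiet, and consider
\begin{align*}
\rho_j&=\sum_{r<\pi_j}|\alpha_{j,r}|\,\big\|T^{[r+t]_j}u_j-T^{r+t}u_j\big\|,\\
\rho'_j&=K_j\sum_{\sigma:\lambda(\sigma)=j}\ \sum_{r\ge0}|\chi_\sigma(r,t)\,\xi_{\sigma,r}|,
\end{align*}
where $\sigma$ runs over finite admissible words. If $j$ is not charged, then $\rho_j\le2^{-j}$ by \eqref{theta}. If $t\le M_j$, only the indices $r\ge\pi_j-M_j$ contribute, and $\rho_j\le2^{-j}$ by \eqref{pi}. If $j$ is not active at time $t$, only uncharged sites of rank at least $n_j$ contribute to $\rho'_j$, and $\rho'_j\le2^{-j}$ by \eqref{n}. Consequently,
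\begin{equation}\label{error}
\sum_{j>i}\rho_j+\sum_{j\ge i}\rho'_j\le2.
\end{equation}

Let $\varphi$ be a coordinate functional vanishing on $X_i$. We compute $\varphi(T^tx)$ by expanding $x$ and applying \eqref{Tf} and \eqref{Tg}. The space $Y$ and the basis vectors not covered by these formulas lie in $\ker T$. The space $X_i$ contains the orbits of $u_j$ for $j\le i$ and of $v_j$ for $j<i$. By \eqref{error}, the terms involving the vectors $u_j$ and $v_j$ therefore contribute at most $2$ in modulus.

The choice $\varphi=e^*_{i,[r+t]_i}$ gives the inequality in (2). Under the additional assumptions, it yields $2^{[r+t]_i-i}\theta_i<3$, and so $[r+t]_i<\mu_i$ by \eqref{mu}.

For (3), we take $i=m=m(\sigma)$ and $\varphi=e^*_{\sigma,r+t}$. If $\tau^-=\sigma$, then $r<2^{m+2}\le s_\tau$. Since $t\in R$, we get
\[
w_{\sigma,r+t}\,\Big|\xi_{\sigma,r}-\sum_{\tau:\ \tau^-=\sigma,\ s_\tau\le r+t}\xi_{\tau,r}\Big|\le3.
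\]
If both conclusions of (3) fail, then $w_{\sigma,r+t}=\eps_m^{-2}$ and no site in the sum is charged. By \eqref{tail}, the left-hand side is then at least $\eps_m^{-1}/2>3$, a contradiction.
\end{proof}

We treat the two cases separately.

\begin{theorem}\label{lower}
In the lower case, $T$ is not $FHC_b$.
\end{theorem}
\begin{proof}
Suppose that $x$ is $\underline d_b$-hypercyclic. After scaling, we may assume that $\|x\|\le1$. We have $\underline d_b(R)>0$, while $B_{\mu_i}/B_{M_i}\to0$ by \eqref{M}. So there exists $i_0$ such that
\[
R\cap[\mu_i,M_i]\ne\emptyset\quad\text{for every }i\ge i_0.
\]

We first show that no $i\ge i_0$ is charged. If $|\alpha_{i,r}|>\theta_i$, then $2^{i-r}>\theta_i$, and so $r<\mu_i$. Any $t\in R\cap[\mu_i,M_i]$ is $i$-quiet and satisfies $\mu_i\le r+t<\pi_i$. This contradicts Proposition~\ref{key}(2).

We next show that the labels of the charged sites are bounded. Let $(\sigma,r)$ be a charged site of rank $m\ge i_0$. A time $t\in R\cap[\mu_m,M_m]$ is $m$-quiet and satisfies $r+t\ge2^{m+2}$. By Proposition~\ref{key}(3), the site $(\sigma,r)$ has a successor $(\tau,r)$, and $s_\tau\le r+M_m$. Every $t\in R$ with $r+t<s_\tau$ is then $m$-quiet, and a second application of Proposition~\ref{key}(3) gives
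\[
(R+r)\cap[s_\sigma,s_\tau)\subset G_\sigma.
\]
We repeat this with $(\tau,r)$, and so on. We obtain an infinite admissible word extending $\sigma$ for which $(R+r)\setminus G_{\ge1}$ is finite. In particular $\underline d_b(G_{\ge1})>0$, and (L) forces the non-decreasing sequence $(k_q)$ to be bounded. Its final value $k$ satisfies $k\ge\lambda(\sigma)$, and $(R+r)\setminus W_k$ is finite.

Sites with large labels have large ranks. If the labels of the charged sites were unbounded, we would thus get infinitely many such integers $k$. Lemma~\ref{digits} would give $\overline d(R)=0$, which is impossible since $\overline d(R)\ge\underline d_b(R)>0$.

We can therefore choose $i$ larger than all the charged integers and all the labels of charged sites. Every $t\ge1$ is $i$-quiet. By Proposition~\ref{key}(2), applied with the index $r$ such that $[r+t]_i=0$, we have $|e_{i,0}^*(T^tx)|\le3$ for all $t\ge1$. Thus $x$ is not hypercyclic, a contradiction.
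\end{proof}

\begin{theorem}\label{upper}
In the upper case, $T$ is not $UFHC_b$.
\end{theorem}
\begin{proof}
Let $y$ be a hypercyclic vector and $J\ge1$. Since $\|f_{J,0}\|<1$ and $\theta_J<1$, there is a point $x$ of the orbit of $y$, close to $f_{J,0}$, such that $\|x\|\le1$ and $J$ is charged. We will prove that
\begin{equation}\label{goal}
\overline d_b(R)\le9\cdot2^{-J}.
\end{equation}
As $\overline d_b$ is translation invariant and $J$ is arbitrary, it will follow that the set of visits of $y$ to the open unit ball has upper $b$-density $0$.

Fix $j\ge J$ and put $R_j=R\cap[M_j,M_{j+1})$. Let $i_0$ be the largest charged integer not exceeding $j$, so that $i_0\ge J$. For $t\in R_j$, we have $t\le M_{j'}$ for every charged $j'>i_0$, and by Proposition~\ref{key}(1) no integer larger than $j$ is active at time $t$. We split $R_j$ into the set $E$ of times at which no $i\ge i_0$ is active and, for $i_0\le i\le j$, the sets $E_i$ of times at which the largest active integer is $i$.

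The times in $E$ are $i_0$-quiet. By Proposition~\ref{key}(2), they lie in at most $\mu_{i_0}$ classes modulo $\pi_{i_0}$. We have $\#_N(E)=0$ for $N\le M_{i_0}$, and for $N>M_{i_0}$,
\[
\#_N(E)\le\mu_{i_0}\Big(1+\frac N{\pi_{i_0}}\Big)\le\frac{2\mu_{i_0}}{M_{i_0}}N\le2^{-i_0}N.
\]
Lemma~\ref{abel} gives $\|E\|_b\le2^{-J}$.

We now show that $\|E_i\|_b\le2^{-i}$. Assume that $E_i\ne\emptyset$, let $t_0=\min E_i$, and choose a charged site $(\sigma,r)$ of label $i$ with $\chi_\sigma(r,t_0)\ne0$. Then $r+t_0\ge s_\sigma$. Let $q$ be the length of $\sigma$. Starting from $(\sigma,r)$ and taking successors as long as they exist, we obtain a chain of sites, and hence a finite or infinite admissible word extending $\sigma$.

Every $t\in E_i$ is $(i+1)$-quiet, and all the sites of the chain have rank at least $n_i\ge i+1$. We can thus apply Proposition~\ref{key}(3) to the last site $(\tau,r)$ of the chain with $s_\tau\le r+t$, and we get $r+t\in G_\tau$. This shows that
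\[
E_i+r\subset G_{\ge q}.
\]
If $r<s_\sigma$, then (U) at the index $q$ gives $\|E_i\|_b\le2^{-k_q}\le2^{-i}$. Otherwise, $\chi_\sigma(r,t_0)\neq0$ means that $r\in L_\sigma$ and that $r+t_0$ lies beyond $L_\sigma$. In that case $E_i+r\subset G_{\ge q+1}$ and $r<s_{q+1}$, so (U) at the index $q+1$ gives $\|E_i\|_b\le2^{-k_{q+1}}\le2^{-i}$.

Adding these estimates, we get $\|R_j\|_b\le3\cdot2^{-J}$ for every $j\ge J$. By \eqref{mu} and \eqref{M}, we have $B_{M_{j+1}}\ge2B_{M_j}$. Hence, for every $N$,
\[
B_N(R)\le B_{M_J}+3\cdot2^{-J}\sum_{j\ge J:\,M_j<N}B_{\min\{N,M_{j+1}\}}\le B_{M_J}+9\cdot2^{-J}B_N,
\]
and \eqref{goal} follows.
\end{proof}

Together, these three theorems give our main result.

\begin{theorem}\label{main}
Let $X$ be a separable real or complex Banach space having a complemented subspace with a subsymmetric basis, for instance $\ell_p$ with $1\le p<\infty$ or $c_0$. For every $\dd_0\in\mathcal D$, there exists a chaotic operator $T$ on $X$ such that, for every $\dd\in\mathcal D$, the following are equivalent:
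\begin{enumerate}
\item $T$ is $\dd$-hypercyclic;
\item there exists $I\subset\N$ such that $\dd(I)>0$ and $\dd_0(I)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{positive}, the operator constructed above is chaotic and (2) implies (1). If (2) fails, then every $\dd$-hypercyclic vector is $\dd_0$-hypercyclic, and there is no such vector by Theorem~\ref{lower} or Theorem~\ref{upper}.
\end{proof}

In the next two statements, $X$ is as in Theorem~\ref{main}. The first one contains the solution of \cite[Problem 1]{Bridge}.

\begin{cor}\label{menet}
For every weight $b$, there exists a chaotic operator on $X$ which is $UFHC_a$ for every weight $a$ and is not $FHC_b$. Moreover, there exists a chaotic operator on $X$ which is not frequently hypercyclic, is $UFHC_a$ for every weight $a$, and is $FHC_a$ for every weight $a$ such that $\liminf_NNa_N/A_N=0$. For any other weight $a$, every $FHC_a$ operator is frequently hypercyclic.
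\end{cor}
\begin{proof}
Apply Theorem~\ref{main} with $\dd_0=\underline d_b$ and with $\dd_0=\underline d$, and use Proposition~\ref{trivial}.
\end{proof}

\begin{cor}
Let $\mathcal E\subset\mathcal D$ and $\dd_0\in\mathcal D$. The following are equivalent:
\begin{enumerate}
\item every operator on $X$ which is $\dd$-hypercyclic for all $\dd\in\mathcal E$ is $\dd_0$-hypercyclic;
\item $\dd\ll\dd_0$ for some $\dd\in\mathcal E$.
\end{enumerate}
In particular, two densities in $\mathcal D$ define the same class of operators on $X$ if and only if they vanish on the same sets.
\end{cor}
\begin{proof}
Clearly (2) implies (1). If (2) fails, the operator of Theorem~\ref{main} is a counterexample to (1).
\end{proof}

\begin{remark}
The operator in the first assertion of Corollary~\ref{menet} has to depend on $b$. Indeed, Menet proved in \cite[Section 1]{Bridge} that every $\mathcal U$-frequently hypercyclic operator is $FHC_b$ for at least one $b\in\mathcal A$.
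\end{remark}

\end{document}
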